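# A PTAS for the Kendall-tau center via a robust tableau criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $m$ rankings of $n$ candidates, the Kendall-tau center problem asks for a ranking that minimizes the maximum distance to the inputs. The best known polynomial-time approximation factor has been the folklore 2. We give a deterministic polynomial-time approximation scheme (PTAS). More generally, we compute a polynomial-size list of rankings such that every ranking is matched by a listed one, up to a factor $1+\varepsilon$, on all $m$ distances simultaneously. This also gives a PTAS for the Squared Kemeny rule. The results hold even when the top $k$ candidates must form a base of a matroid.

## 1. Introduction

A *ranking* of $E=[n]$ is a bijection $\sigma:E\to[n]$, where $\sigma(v)$ is the position of $v$. The Kendall-tau distance $d(\sigma,\pi)$ counts the pairs that $\sigma$ and $\pi$ order differently. We are given rankings $\pi_1,\dots,\pi_m$, called voters. Both $m$ and $n$ are part of the input.

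### Previous results

Minimizing $\sum_i d(\sigma,\pi_i)$ has a PTAS, due to Kenyon-Mathieu and Schudy [15]. To our knowledge, no factor below 2 was known for any of the following three problems.

* **Center**, also called maximum rank aggregation: minimize $\max_i d(\sigma,\pi_i)$. This is NP-hard for four voters [6] and even for three [18]. Any input ranking is a 2-approximation (see [5]). Alvin and Chakraborty [1] call a better factor, ideally a PTAS, "one of the major challenges", and make progress for random inputs from the Mallows model. Under the Ulam distance, the center has no PTAS unless P = NP [4].
* **Squared Kemeny:** minimize a nonnegatively weighted sum of the $d(\sigma,\pi_i)^2$. Lederer, Peters and Wąs [16] give a $(2+\varepsilon)$-approximation and ask whether a PTAS exists.
* **Fair aggregation:** the top $k$ candidates must satisfy group quotas. For the sum objective the best factor is $2+\varepsilon$ [8], which Ando and Yokoi [2] extend from quotas to matroids. For the center objective, a factor 3 is given in [9].

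### New results

Let $\mathcal M$ be a matroid of rank $k$ on $E$, given by an independence oracle. A ranking is *feasible* if its top $k$ elements form a base. The case $k=0$ is the unconstrained problem.

**Theorem 1.** For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm outputs a list of feasible rankings with the following property. For every feasible ranking $\tau$, some listed ranking $\sigma$ satisfies
$$d(\sigma,\pi_i)\le(1+\varepsilon)\,d(\tau,\pi_i)\qquad\text{for all }i\in[m].$$

Such a list is called an approximate Pareto set. The general size bound for these sets is exponential in the number of objectives [19].

Returning the best listed ranking gives the following.

**Corollary 2.** The Kendall-tau center and Squared Kemeny have deterministic PTASs. So does every efficiently computable monotone norm of $(d(\sigma,\pi_i))_{i\in[m]}$. All of these hold under a matroid constraint on the top $k$. In particular, fair rank aggregation with top-$k$ quotas has a PTAS.

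The degree of our polynomial grows very quickly with $1/\varepsilon$. Some growth is unavoidable. Binary Closest String reduces to the center problem by encoding bit $j$ as the order of candidates $2j-1$ and $2j$. It has no approximation scheme running in time $f(\varepsilon)\,\mathrm{poly}(m,n)$ unless FPT = W[1] [11].

Theorem 1 also cannot be extended to the general flag matroid constraints of [2], which restrict several prefixes.

**Theorem 3.** Unless P = NP, minimizing $\sum_i d(\sigma,\pi_i)$ under a flag matroid constraint on three prefixes has no PTAS, even for three voters.

### Approach

The Kendall distance is quadratic in the variables that assign candidates to positions. For one voter, Ando and Yokoi [2] bypass this with the tableau criterion for Bruhat order [7]. If every prefix of $\sigma$ dominates the corresponding prefix of $\tau$ in the voter's order, then $\sigma$ is at least as close to the voter as $\tau$ is.

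Prefix dominance is a *linear* condition, so it can be imposed for many voters at once. We prove an approximate form of this implication (Lemma 4). It needs only a constant number of inequalities per voter on each cluster of nearby candidates, and we can afford to guess their right-hand sides.

This gives an additive error. To make it multiplicative, we first confine each candidate to a window of positions, with total window length $O(\mathrm{OPT})$. That step uses a few voters to locate the optimum, as Li, Ma and Wang [17] do for Closest String, together with the greedy projection of [2]. Guessing linear statistics of a dense quadratic problem goes back to [3, 12].

## 2. Notation and tools

The parameters $\gamma,\delta,\eta$ below are constants, and $O(\cdot)$ may depend on them. For a vector $a$ and a set $S$, write $a(S)=\sum_{v\in S}a_v$.

Let $\operatorname{Inv}\sigma$ be the set of unordered pairs on which $\sigma$ and the identity $\mathrm{id}$ disagree. Let $\deg_\sigma(v)$ be the number of these pairs that contain $v$. Then
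$$d(\sigma,\pi)=|\operatorname{Inv}\sigma\,\triangle\operatorname{Inv}\pi|,\qquad |\sigma(v)-v|\le\deg_\sigma(v).$$

For $b\in\mathbb Z_{\ge0}^E$, put $|b|=b(E)$. A vector $x\in\mathbb Z^E$, in particular a ranking, is *$b$-local* if $|x_v-v|\le b_v$ for all $v$. A ranking $\sigma$ *sorts* $x$ if $x_u<x_v$ implies $\sigma(u)<\sigma(v)$.

Let $\Gamma(b)$ be the set of pairs $\{u,v\}$ with $0<|u-v|\le b_u+b_v$. Let $b^+_v$ count those that contain $v$. Charging each pair to an endpoint with the larger $b$-value gives
$$|\Gamma(b)|\le4|b|,\qquad |b^+|\le8|b|.\tag{1}$$
Directly from the definitions,
$$\sigma\text{ sorts a $b$-local vector}\ \Longrightarrow\ \operatorname{Inv}\sigma\subseteq\Gamma(b)\ \Longrightarrow\ \sigma\text{ is $b^+$-local}.\tag{2}$$

### A robust tableau criterion

Fix a voter $\pi$ and a set $C\subseteq E$. For $x\in\mathbb Z^C$, let
$$D(x)=\#\{(u,v)\in C^2:\ \pi(u)>\pi(v),\ x_u\le x_v\}.$$
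Thus ties count as disagreements. For an integer $a$ and $0\le j\le|C|$, define two *quadrant counts*:

* $Q^-_{a,j}(x)$ is the number of $u$ with $x_u\le a$ among the last $j$ elements of $C$ in $\pi$;
* $Q^+_{a,j}(x)$ is the number of $u$ with $x_u\ge a$ among the first $j$ elements of $C$ in $\pi$.

**Lemma 4.** Suppose $Q^\pm_{a,j}(x)\le Q^\pm_{a,j}(y)+e$ for all $j$ and all values $a$ taken by $x$ or $y$. Then $D(x)\le D(y)+2|C|e$.

*Proof.* Let $D'$ count the pairs $(u,v)\in C^2$ with $\pi(u)>\pi(v)$ and $y_u\le x_v$.

Grouping by $v$ writes $D(x)-D'$ as a sum of $|C|$ terms of the form $Q^-_{x_v,j}(x)-Q^-_{x_v,j}(y)$. Grouping by $u$ writes $D'-D(y)$ as a sum of $|C|$ terms of the form $Q^+_{y_u,j}(x)-Q^+_{y_u,j}(y)$. Each term is at most $e$. ∎

For rankings and $e=0$, the hypothesis is the tableau criterion, and the lemma is the monotonicity used in [2].

### Guessing many linear functions

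The next lemma is the standard energy-decrement argument, as in [12].

**Lemma 5.** Let $1/\gamma$ be an integer, and let $\alpha_1,\dots,\alpha_M$ be vectors in an inner product space with $\|\alpha_j\|^2\le W$. One can list at most $(2M+1)^{1/\gamma^2}$ vectors with the following property. For every $y$ with $\|y\|^2\le W$, some listed $z$ has $|\langle\alpha_j,y-z\rangle|\le\gamma W$ for all $j$.

*Proof.* List all sums of at most $1/\gamma^2$ vectors of the form $\pm\gamma\alpha_j$. Given $y$, start from $z=0$. If inequality $j$ fails, adding the appropriate one of $\pm\gamma\alpha_j$ to $z$ decreases $\|y-z\|^2$ by more than $\gamma^2W$. This can happen at most $1/\gamma^2$ times. ∎

### Rounding

A *selection problem* has the following rational data.

* A set $T$ of items. Item $t$ has an explicit option set $A_t$ and a weight $w_t>0$. A number $W>0$ satisfies $W\ge w(T)$.
* *Tests* $F_j(x)=\sum_t\varphi_{j,t}(x_t)$ on $\prod_tA_t$, for $j\in[M]$, where $0\le\varphi_{j,t}\le w_t$. Each test has a closed target interval $I_j$.
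* A matroid on $T$, and a marking of some of the options.

A selection $x$ is *admissible* if the items with marked options form a base. Fix $0<\gamma\le1/2$ and put $H=\lceil\log_2 4M\rceil$. An item is *heavy* if $w_t>\gamma^2W/H$, and *light* otherwise.

**Lemma 6.** Suppose some admissible $y$ has $F_j(y)\in I_j$ for all $j$. Then one can deterministically find an admissible $x$ with every $F_j(x)$ within $6\gamma W$ of $I_j$. The running time is a polynomial times $\prod_{t\text{ heavy}}|A_t|$.

The proof combines swap rounding [10] with concave pessimistic estimators [13]. It uses three standard facts [21]:

* Linear programs over a matroid base polytope with explicit extra constraints are solvable in polynomial time.
* A point of that polytope can be efficiently written as a convex combination of bases.
* For distinct bases $B,B'$, there are $s\in B\setminus B'$ and $t\in B'\setminus B$ such that $B-s+t$ and $B'-t+s$ are bases.

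*Proof.* Enumerate the options of the heavy items. For each choice, use linear programming to seek distributions $p_t$ on $A_t$ such that:

* the heavy items take the chosen options;
* the expectation of each $F_j$ lies in $I_j$;
* the vector $z$ with $z_t=p_t(\text{marked})$ lies in the base polytope.

The program is feasible for the choice made by $y$. We round any solution in two stages.

*Choosing the base.* Let $\varphi^1_{j,t}$ and $\varphi^0_{j,t}$ be the means of $\varphi_{j,t}$ under $p_t$, conditioned on a marked and an unmarked option respectively. Set a mean to 0 if its condition has probability 0. Let $g$ range over the $2M$ vectors $(\varphi^1_{j,t})_t$ and $(\varphi^0_{j,t})_t$. Put $\lambda=H/(\gamma W)$, so that $\lambda w_t\le\gamma$ for light $t$. On $[0,1]^T$ define
$$\Psi(\zeta)=\sum_g\ \sum_{\theta=\pm\lambda}\ \prod_{t\text{ light}}\frac{1+\theta g_t\zeta_t}{1+\theta g_tz_t}.$$
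All factors are positive and $g\ge0$. Hence $\Psi$ is concave along each direction $\mathbf e_s-\mathbf e_t$.

Write $z$ as a convex combination of bases, and take two distinct bases $B,B'$ in it. The two replacements given by symmetric exchange move the current point in opposite directions along $\mathbf e_s-\mathbf e_t$. One of them does not increase $\Psi$, and either one shrinks $B\triangle B'$.

Repeating this merges all the bases into one, with indicator vector $\hat z$. We have $\Psi(\hat z)\le\Psi(z)=4M$, and $\hat z_t=z_t$ whenever $z_t\in\{0,1\}$.

Each product in $\Psi(\hat z)$ is at most $4M$. Take logarithms and use $u-u^2\le\ln(1+u)\le u$ for $|u|\le1/2$. This gives
$$\theta\langle g,\hat z-z\rangle\le H+\sum_{t\text{ light}}\lambda^2w_t^2\le H+\lambda\gamma W.$$
Therefore $|\langle g,\hat z-z\rangle|\le2\gamma W$.

*Choosing the options.* Draw the $x_t$ independently from $p_t$, conditioned on being marked if $\hat z_t=1$ and unmarked otherwise. Every outcome is admissible, and $\mathbb EF_j(x)$ is within $4\gamma W$ of $I_j$. The random variable
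$$\sum_j\sum_{\theta=\pm\lambda}\ \prod_{t\text{ light}}\frac{1+\theta\varphi_{j,t}(x_t)}{1+\theta\,\mathbb E\varphi_{j,t}(x_t)}$$
has mean $2M$. The method of conditional expectations finds an outcome where it is at most $2M$. The same logarithmic estimate then gives $|F_j(x)-\mathbb EF_j|\le2\gamma W$. ∎

## 3. Confining the candidates to windows

**Proposition 7.** Fix an integer $K\ge12$ and let $\delta=1/K$. There is a constant $c_\delta$ such that the following holds. Given voters with $\pi_1=\mathrm{id}$ and a number $R>0$, one can list in polynomial time vectors $b\in\{0,\dots,n\}^E$ with $|b|\le c_\delta R$. For every feasible $\tau$ with $\max_i d(\tau,\pi_i)\le R$, there are a listed $b$ and a feasible $b$-local ranking $\tau'$ with
$$d(\tau',\pi_i)\le d(\tau,\pi_i)+18\delta R\qquad\text{for all }i.$$

*Proof.* Fix such a $\tau$. We first ignore feasibility and find a local ranking that lies almost on a shortest path from $\tau$ to every voter.

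**Step 1: a local ranking between $\tau$ and the voters.** Let $a_v=\deg_\tau(v)$, so that $a(E)\le2R$. Define
$$X(b)=\{v:a_v>b_v\},\qquad U_i(b)=b+K\,(b^++\deg_{\pi_i}).$$
Start from $b=0$. While some replacement of $b$ by $U_i(b)$ lowers $a(X(b))$ by more than $\delta R$, make that replacement. After at most $2K$ steps we reach a vector $b$ with
$$a\big(X(b)\setminus X(U_i(b))\big)\le\delta R\qquad\text{for all }i.\tag{3}$$

Since $|\operatorname{Inv}\pi_i|\le2R$, the bound (1) gives $|U_i(b)|+R\le(1+8K)(|b|+R)$ at every step. Hence $|b|=O(R)$. The vector $b$ is determined by a sequence of at most $2K$ voters, and the algorithm enumerates all such sequences.

Put $b'=b+Kb^+$ and $X=X(b')$, so that $X(U_i(b))\subseteq X\subseteq X(b)$. Define $x_v=v$ for $v\in X$ and $x_v=\tau(v)$ otherwise. This vector is $b'$-local. Let $\rho$ sort it. By (2), $\rho$ is $s$-local for $s=(b')^+$, and $|s|=O(R)$.

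We claim that
$$d(\tau,\rho)+d(\rho,\pi_i)\le d(\tau,\pi_i)+12\delta R\qquad\text{for all }i.\tag{4}$$
Let $G_\rho,G_\tau,G_i$ be the sets of inversions of $\rho,\tau,\pi_i$ that meet $X$.

A pair in $G_\rho$ consists of some $v\in X$ and $u\notin X$, with $v$ lying weakly between $u$ and $\tau(u)$. There are two cases.

* If $u\in X(b)$, then $u$ is in at most $a_u$ such pairs. By (3), these pairs number at most $\delta R$ in total.
* If $u\notin X(b)$, then $|u-v|\le b_u$, so the pair is in $\Gamma(b)$. These pairs number at most $b^+(X)\le\delta\,a(X)\le2\delta R$.

Thus $|G_\rho|\le3\delta R$.

Next consider $G_\tau\cap G_i$. By (3), at most $\delta R$ of its pairs meet $X\setminus X(U_i(b))$. Each $v\in X(U_i(b))$ has $\deg_{\pi_i}(v)\le\delta a_v$, so at most $2\delta R$ of its pairs meet $X(U_i(b))$. Thus $|G_\tau\cap G_i|\le3\delta R$.

The rankings $\rho$ and $\tau$ agree on pairs that avoid $X$. Therefore
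$$\begin{aligned}d(\tau,\rho)+d(\rho,\pi_i)-d(\tau,\pi_i)&=|G_\tau\triangle G_\rho|+|G_\rho\triangle G_i|-|G_\tau\triangle G_i|\\&\le2|G_\rho|+2|G_\tau\cap G_i|,\end{aligned}$$
which proves (4). Taking $i=1$ also gives $d(\rho,\mathrm{id})\le2R$.

**Step 2: restoring feasibility.** For a $k$-set $B$, let $\rho_B$ list $B$ and then $E\setminus B$, each in the order of $\rho$. It disagrees with $\rho$ exactly where a nonmember precedes a member in $\rho$. Hence, as observed in [2], for every ranking $\rho$,
$$d(\rho_B,\rho)=\sum_{v\in B}\rho(v)-\binom{k+1}2,\tag{5}$$
and no ranking with top set $B$ is closer to $\rho$.

Let $h_v=|v-k-\frac12|$. For a $k$-set $B$, put
$$\mu(B)=h(B\triangle[k])=\sum_{v\in B}v-\binom{k+1}2.$$
Let $B_\tau$ be the top set of $\tau$. Applying the preceding observation to the identity gives $\mu(B_\tau)\le R$. Comparing with $B_\tau$, a minimum-weight base $B'$ for any weights $w'$ satisfies
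$$\mu(B')\le R+\sum_v|w'_v-v|.\tag{6}$$

Call $v$ *rigid* if $s_v\le\delta h_v$. Define weight vectors $w^-\le w\le w^+$ as follows. At a rigid $v$, all three equal $v$. At any other $v$, they equal $v-s_v$, $\rho(v)$ and $v+s_v$ respectively. Let $B^-,B,B^+$ be the corresponding greedy minimum-weight bases, with ties broken by index. Set $\tau'=\rho_B$, which is feasible.

We have $\sum_v|w_v-v|\le2d(\rho,\mathrm{id})\le4R$, so (6) gives $\mu(B)\le5R$. Also $|\rho(v)-w_v|\le\delta h_v$ for every $v$, and $w(B)\le w(B_\tau)$. Hence
$$\sum_{v\in B}\rho(v)-\sum_{v\in B_\tau}\rho(v)\le\delta\,h(B\triangle B_\tau)\le\delta\big(\mu(B)+\mu(B_\tau)\big)\le6\delta R.$$
By (5), $d(\tau',\rho)\le d(\tau,\rho)+6\delta R$. Together with (4), this gives the required bound on $d(\tau',\pi_i)$.

**Step 3: windows for $\tau'$.** The greedy algorithm takes an element exactly when its predecessors do not span it. The predecessor set of a rigid element shrinks as the weights pass from $w^-$ to $w$ to $w^+$. So for rigid $v$,
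$$v\in B^-\ \Longrightarrow\ v\in B\ \Longrightarrow\ v\in B^+.$$
Consequently $B\triangle[k]$ is contained in
$$Z=\{v:v\text{ is not rigid}\}\cup(B^-\triangle[k])\cup(B^+\triangle[k]).$$
The set $Z$ is computable from $s$, without knowing $\tau$ or $\rho$. By (6),
$$h(Z)\le K|s|+2(R+|s|)=O(R).$$

The ranking $\tau'$ sorts the vector $x'$ with $x'_v=\min(\rho(v),k)$ for $v\in B$ and $x'_v=\max(\rho(v),k+1)$ otherwise. If $v\notin B\triangle[k]$, then $x'_v$ lies between $v$ and $\rho(v)$. For the remaining $v$, either $x'_v=\rho(v)$ or $|x'_v-v|=h_v+\frac12\le2h_v$.

So $x'$ is $s'$-local, where $s'_v=s_v+2h_v$ on $Z$ and $s'_v=s_v$ elsewhere. By (2), $\tau'$ is $(s')^+$-local, and $|(s')^+|\le c_\delta R$ for a suitable constant $c_\delta$.

The algorithm computes $(s')^+$ for each sequence of voters in Step 1, and keeps the vectors that satisfy this bound. ∎

## 4. Approximating all local rankings

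**Proposition 8.** Fix $\eta=1/\Lambda$, where $\Lambda\ge2$ is a power of two. Given $b\in\{0,\dots,n\}^E$, one can list feasible rankings in polynomial time with the following property. For every feasible $b$-local $\tau$, some listed $\sigma$ satisfies
$$d(\sigma,\pi_i)\le d(\tau,\pi_i)+166\eta|b|\qquad\text{for all }i.$$

*Proof.* We may assume that such a $\tau$ exists, since infeasible outputs can be discarded. If $b=0$, output the identity. Otherwise round each positive $b_v$ up to a power of two, and let $\beta$ be the new value of $|b|$. It suffices to achieve error $83\eta\beta$.

**Step 1: labels.** Let $g_v=\max(1,\eta b_v)$. Round each integer in $[v-b_v,v+b_v]$ up to the grid $k+g_v\mathbb Z$, and call the resulting set of *labels* $A_v$. This rounding moves an integer by at most $\eta b_v$, and preserves whether it is at most $k$.

A *labeling* is a vector $x\in\prod_vA_v$. Every labeling is $2b$-local. Call it *feasible* if $\{v:x_v\le k\}$ is a base.

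Let $D_i$ be the function $D$ of Section 2 for the voter $\pi_i$ and the set $E$. A ranking $\sigma$ that sorts a feasible labeling $x$ is feasible, and
$$d(\sigma,\pi_i)\le D_i(x).\tag{7}$$

Rounding $\tau$ gives a feasible labeling $y$. A pair $(u,v)$ counted by $D_i(y)$ but not by $d(\tau,\pi_i)$ satisfies
$$\tau(v)<\tau(u)\le y_u\le y_v\le\tau(v)+\eta b_v.$$
For each $v$ there are at most $\eta b_v$ such $u$. Hence
$$D_i(y)\le d(\tau,\pi_i)+\eta\beta.\tag{8}$$

**Step 2: clusters.** We partition $\{v:b_v>0\}$ using the shifting technique [14]. Call a pair in $\Gamma(2b)$ *balanced* if its two $b$-values are positive and within a factor $\Lambda$ of each other. By (1), there are at most $8\beta$ balanced pairs.

The *level* of $v$ is $\lfloor\log_\Lambda b_v\rfloor$. Group the levels into *bands* of $\Lambda$ consecutive integers. The levels in a balanced pair differ by at most one. So one of the $\Lambda$ possible offsets separates at most $8\eta\beta$ balanced pairs, and we use that offset.

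For the band with levels $j,\dots,j+\Lambda-1$, put $\ell=4\Lambda^{j+\Lambda+1}$. Cut $\mathbb Z$ into intervals of $\ell$ consecutive integers. The elements of the band in one interval form a *cluster* $C$, and we set $\ell_C=\ell$. Empty clusters are ignored. With $\kappa=4\Lambda^{\Lambda+1}$,
$$|C|\le\ell_C,\qquad \ell_C/\kappa\le b_v\le\eta\ell_C/4\quad(v\in C).\tag{9}$$

A balanced pair within the band has $|u-v|\le\eta\ell$. So some offset of the intervals separates at most an $\eta$ fraction of these pairs. We find it by trying all offsets. Altogether, at most $16\eta\beta$ balanced pairs are separated.

The labels used in $C$ lie in an interval of length $2\ell_C$. The $g_v$ are powers of two, so these labels also lie on a common grid of spacing at least $\eta\ell_C/\kappa$. Each cluster therefore uses at most $L=2\kappa\Lambda+1$ labels.

**Step 3: decoupling the clusters.** Consider a pair not contained in any cluster, and name it $\{u,v\}$ with $b_u\le b_v$. In its contribution to $D_i(x)$, replace $x_u$ by $u$. Doing this for all such pairs defines a function $\widetilde D_i$. For every labeling $x$,
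$$|D_i(x)-\widetilde D_i(x)|\le21\eta\beta.\tag{10}$$

Indeed, a contribution changes only if $b_u\ge1$ and $|x_v-u|\le2b_u$. Such a pair lies in $\Gamma(2b)$. At most $16\eta\beta$ of these pairs are balanced. In any other such pair, $1\le b_u<\eta b_v$. This leaves at most $4\eta b_v+1\le5\eta b_v$ choices of $u$ for each $v$, and (10) follows.

For fixed $v$, the sum of the modified contributions depends only on $x_v$. It varies by at most $4b_v$, because only elements $u\ne v$ with $|u-v|\le2b_v$ can change their contribution. Subtracting its minimum gives a function $\psi_{i,v}$, with values in $[0,\ell_C]$ when $v\in C$. Thus
$$\widetilde D_i(x)=\mathrm{const}_i+\sum_Cf_{i,C}(x),\qquad f_{i,C}(x)=D_{i,C}(x)+\sum_{v\in C}\psi_{i,v}(x_v),$$
where $D_{i,C}$ is the function $D$ for $\pi_i$ and $C$. The function $f_{i,C}$ depends only on the labels in $C$.

Put $\omega_C=|C|\ell_C$, $\Omega=\sum_C\omega_C$ and $\gamma=\eta/\kappa$. By (9),
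$$0\le f_{i,C}\le2\omega_C,\qquad\gamma\Omega\le\eta\beta.\tag{11}$$

Call a cluster *major* if either

* $\omega_C>\gamma^2\Omega/\lceil\log_24m\rceil$, or
* it contains an element that has both a label at most $k$ and a label greater than $k$.

Call the other clusters *minor*. An element $v$ as in the second condition satisfies $|v-k|\le2b_v\le\ell_C/4$. So each band has at most two clusters of the second kind, and there are $O(\log(2mn))$ major clusters in all.

Feasibility depends only on the labels in major clusters. To be precise, let $E_0$ consist of the elements outside the major clusters whose labels are at most $k$. Let $\mathcal N$ be the restriction of $\mathcal M/E_0$ to the major clusters. Since a feasible labeling exists, a labeling is feasible exactly when the elements of major clusters with label at most $k$ form a base of $\mathcal N$.

**Step 4: short lists of labelings.**

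*Claim.* Let $\mathcal G$ be the family of all major clusters, or a family consisting of one minor cluster. Put $W=\sum_{C\in\mathcal G}\omega_C$. In polynomial time one can list labelings of $\bigcup\mathcal G$ such that, for every feasible labeling $y$, some listed $x$ satisfies
$$\sum_{C\in\mathcal G}f_{i,C}(x)\le\sum_{C\in\mathcal G}f_{i,C}(y)+26\gamma W\qquad\text{for all }i.$$
In the major case, every listed labeling satisfies the constraint given by $\mathcal N$.

*Proof of the claim.* Assume $\mathcal G$ is nonempty. Form a selection problem whose items are the elements $v\in C\in\mathcal G$, with options $A_v$ and weights $w_v=\ell_C$. The total weight is $W$. In the major case, mark the labels at most $k$ and use $\mathcal N$. In the minor case, mark nothing and use the matroid of rank zero.

Call a quadrant count $Q^\pm_{a,j}$ on $C$ *coarse* if $a$ is a label used in $C$ and $j=\lfloor p\gamma|C|\rfloor$ for some $p\in\{0,\dots,1/\gamma\}$. For each voter $i$, introduce these tests:

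1. the sum $\sum_v\psi_{i,v}(x_v)$;
2. the sum $\sum_{C\in\mathcal G}|C|\,Q_C(x)$, for every choice of one coarse quadrant count $Q_C$ for $\pi_i$ in each cluster.

Each element $v$ contributes a number in $[0,w_v]$ to each test. The number of tests is
$$M\le m\Big(1+\big(2L(1+1/\gamma)\big)^{|\mathcal G|}\Big),$$
which is polynomial because $|\mathcal G|=O(\log(2mn))$.

On functions of pairs $(v,a)$ with $a\in A_v$, use the inner product
$$\langle f,f'\rangle=\sum_{v,a}w_vf(v,a)f'(v,a).$$
The indicator of a labeling has squared norm $W$. A test $\sum_v\varphi_v(x_v)$ is the inner product of this indicator with the vector $\varphi_v(a)/w_v$, whose squared norm is at most $LW$.

Apply Lemma 5 with parameters $LW$ and $\gamma/L$. It gives polynomially many guesses for the vector of test values. For every $y$, one guess is accurate to within $\gamma W$ on all tests.

For each guess, apply Lemma 6 with target intervals of radius $\gamma W$, and list the result if there is one. There are $O(\log 4M)$ heavy items, each with at most $L$ options, so this takes polynomial time. For the accurate guess, the result $x$ agrees with $y$ on every test to within $8\gamma W$.

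Now fix $i$. Let $e_C$ be the maximum of $Q(x)-Q(y)$ over the coarse quadrant counts for $\pi_i$ on $C$. The maximizers together define one test of the second kind, so
$$\sum_{C\in\mathcal G}|C|e_C\le8\gamma W.$$
Every $j\in\{0,\dots,|C|\}$ exceeds the largest coarse value not above it by at most $\gamma|C|$. Lemma 4 therefore applies with $e=e_C+\gamma|C|$. Using $\sum_C|C|^2\le W$, we get
$$\sum_{C\in\mathcal G}\big(D_{i,C}(x)-D_{i,C}(y)\big)\le2\sum_{C\in\mathcal G}|C|\,(e_C+\gamma|C|)\le18\gamma W.$$
The test of the first kind contributes at most $8\gamma W$ more. This proves the claim.

**Step 5: combining the lists.** Define $\alpha_i\in\{\pm1\}^{\Gamma(b)}$ to be $-1$ exactly on the inversions of $\pi_i$. Since $\operatorname{Inv}\tau\subseteq\Gamma(b)$,
$$d(\tau,\pi_i)=|\operatorname{Inv}\pi_i|+\langle\alpha_i,\mathbf 1_{\operatorname{Inv}\tau}\rangle.$$
All these vectors have squared Euclidean norm at most $4\beta$. Lemma 5, with parameters $4\beta$ and $\eta/4$, gives polynomially many vectors $(r_i)_i$. One of them satisfies $|r_i-d(\tau,\pi_i)|\le\eta\beta$ for all $i$.

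Take the rounding $y$ of $\tau$ from Step 1. On the major family and on each minor cluster, replace it by the listed labeling supplied by the claim. By (8), (10) and (11), the resulting feasible labeling $y'$ satisfies
$$\widetilde D_i(y')\le d(\tau,\pi_i)+(1+21+26)\eta\beta\le r_i+49\eta\beta.$$

Enumerate the vector $(r_i)_i$ and the listed labeling of the major family. For each choice, apply Lemma 6 to the following selection problem.

* The items are the minor clusters, and their options are their listed labelings.
* The weights are $2\omega_C$, with $W=2\Omega$. Nothing is marked, and the matroid has rank zero.
* The $m$ tests are $\sum_{C\text{ minor}}f_{i,C}$. Their target intervals express $\widetilde D_i\le r_i+49\eta\beta$.

No item is heavy, by the definition of minor clusters. For the correct choice, $y'$ meets all the targets. We therefore obtain a feasible labeling $x$ with
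$$\widetilde D_i(x)\le r_i+49\eta\beta+12\gamma\Omega\le d(\tau,\pi_i)+62\eta\beta.$$
For each choice, list a ranking that sorts the labeling obtained. By (7) and (10), the correct choice has error at most $83\eta\beta$. ∎

## 5. Proof of Theorem 1

Assume that $1/\varepsilon$ is an integer. Fix a feasible $\tau$ and let $r=\min_i d(\tau,\pi_i)$. We list every feasible input ranking, which handles the case $r=0$.

Otherwise, enumerate $r\in[n^2]$ and a voter attaining the minimum. Rename the voters and candidates so that this voter is $\pi_1=\mathrm{id}$. Call voter $i$ *near* if $d(\pi_i,\mathrm{id})\le4r/\varepsilon$. Every near voter is within $R=5r/\varepsilon$ of $\tau$.

Choose $\delta$ with $18\delta\le\varepsilon^2/10$, and then $\eta$ with $166\eta c_\delta\le\varepsilon^2/10$. Apply Proposition 7 to the near voters, and Proposition 8 to each resulting vector $b$. Some output $\sigma$ then satisfies, for every near voter,
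$$d(\sigma,\pi_i)\le d(\tau,\pi_i)+\varepsilon^2R/5=d(\tau,\pi_i)+\varepsilon r\le(1+\varepsilon)\,d(\tau,\pi_i).$$

In particular $d(\sigma,\mathrm{id})\le2r$, so $d(\sigma,\tau)\le3r$. A voter who is not near has $d(\tau,\pi_i)\ge4r/\varepsilon-r\ge3r/\varepsilon$. For such a voter,
$$d(\sigma,\pi_i)\le d(\tau,\pi_i)+3r\le(1+\varepsilon)\,d(\tau,\pi_i).$$
The union of all the lists is computed in polynomial time and does not depend on $\tau$. ∎

## 6. Proof of Theorem 3

A flag matroid constraint consists of matroids $M_1,M_2,\dots$ of increasing ranks $k_1,k_2,\dots$, each a quotient of the next. It requires the top $k_i$ elements to form a base of $M_i$ for every $i$. The column matroids of nested sets of rows of one matrix are related by quotients in this way.

We use Petrank's theorem [20]. Consider 3-dimensional matching instances with three parts $X,Y,Z$ of size $q$ and a set $A$ of $O(q)$ triples. For some constant $\alpha>0$, it is NP-hard to distinguish instances that have a perfect matching from those in which every matching has size at most $(1-\alpha)q$. We may assume that every point lies in a triple.

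**Construction.** The candidates are the columns of a matrix whose rows include $X\cup Y\cup Z$. The columns are:

* the incidence vectors of the triples in $A$;
* the set $F$ of unit vectors of $X$, and the set $G$ of unit vectors of $Y$;
* four *padding* sets $P_1,\dots,P_4$, each of size $N$.

Each column in $P_1\cup P_2\cup P_3$ is a unit vector on its own private row. The columns in $P_4$ are zero.

The matroid $M_1$ uses the rows of $X$ and $P_1$. The matroid $M_2$ adds the rows of $Y$ and $P_2$, and $M_3$ adds those of $Z$ and $P_3$. Thus $k_i=i(q+N)$. The three cuts divide a feasible ranking into four *layers*, and $P_j$ is forced into layer $j$.

Fix an internal order on each set of candidates, and write $U=P_1P_2F$ and $V=P_3GP_4$. The three voters are $AUV$, $UVA$ and $VAU$.

**Costs.** Moving a non-padding candidate from just before to just after one padding candidate changes the objective as follows.

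| | $P_1$ | $P_2$ | $P_3$ | $P_4$ |
|---|---|---|---|---|
| $A$ | $+1$ | $+1$ | $-1$ | $-1$ |
| $F$ | $-3$ | $-3$ | $+1$ | $+1$ |
| $G$ | $-1$ | $-1$ | $-3$ | $+3$ |

Call a candidate *misplaced* if it is in $A$ and in layer 2 or 3, in $F$ and in layer 1, or in $G$ and in layer 1 or 2. By the table, the cost of a misplaced candidate against the padding exceeds its minimum by at least $N$.

Let $c_0$ be the sum of these minima over the non-padding candidates, plus the forced cost between different padding sets. Then $c_0=O(N^2+Nq)$. A feasible ranking with $t$ misplaced candidates costs at least $c_0+tN$.

**Completeness.** If $S\subseteq A$ is a perfect matching, then
$$S\,P_1\mid P_2\,F\mid P_3\,G\mid P_4\,(A\setminus S)$$
is feasible. It attains all the minima, so it costs $c_0+O(q^2)$. The implied constant does not depend on $N$.

**Soundness.** Take a feasible ranking with $t$ misplaced candidates, and let $S$ be the set of triples in layer 1. Then $|S|\le q$.

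The square matrix for each of the three prefixes is nonsingular, so it has no zero row. Hence each point of $X$, $Y$ or $Z$ is covered by $S$ or by a misplaced candidate. It follows that $S$ covers at least $q-t$ points of each part.

Discarding at most $t$ triples per part leaves a matching of size at least $q-4t$. In a no-instance, therefore, $t\ge\alpha q/4$, and the cost is at least $c_0+\alpha qN/4$.

Take $N$ to be a sufficiently large constant multiple of $q$. The optimum values in the two cases then differ by a constant factor greater than 1. ∎
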